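# The critical dimension for capillary graphs over slabs is nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study graphs of prescribed mean curvature with constant height and contact angle on each boundary component, over the region of $\mathbb R^n$ between two entire graphs. Monotone solutions are one-dimensional if $n\le 8$, for every $C^1$ source and with no assumption on volume growth or on the gradient. For $n\ge9$ we construct non-flat examples, including minimal graphs, CMC graphs and capillary surfaces under gravity. We also prove that, for $n\le8$, half-spaces are the only epigraphs on whose boundary a non-constant capillary surface under gravity can have constant height.

## 1. Introduction

A liquid at rest in a vertical tube with cross-section $\Omega\subseteq\mathbb R^n$ has a profile $u$ that meets the wall at a constant angle and satisfies
$$\mathscr M[u]:=\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=\kappa u,\qquad\kappa>0 .$$
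Requiring each contact line to be horizontal, and allowing a general source $f\in C^1(\mathbb R)$, we obtain the overdetermined problem
$$\mathscr M[u]+f(u)=0\ \text{ in }\Omega,\qquad u=b_j,\quad\partial_\eta u=c_j\ \text{ on }\partial_j\Omega. \tag{1}$$
Here $\partial_j\Omega$ are the components of $\partial\Omega$ and $\eta$ is the inner normal. Solutions are taken in $C^3(\Omega)\cap C^2(\overline\Omega)$. We call a solution *1D* if, after a rigid motion, $\Omega$ is the product of $\mathbb R^{n-1}$ with an interval and $u$ depends only on the last variable.

Writing $x=(x',x_n)$, we consider two kinds of domains, defined by functions in $C^2(\mathbb R^{n-1})$ of arbitrary growth:

- *slabs* $\{\phi_1(x')<x_n<\phi_2(x')\}$, where $\phi_1<\phi_2$;
- *epigraphs* $\{x_n>\phi_1(x')\}$.

The study of (1) in bounded domains goes back to Serrin [Se]. Much less is known when $\partial\Omega$ is unbounded. Colombo, Mari and Rigoli [CMR] treated certain Lipschitz slabs and epigraphs for constant $f$, and Lian and Sicbaldi [LS] treated planar domains. Colombo, Farina, Magliaro, Mari and Rigoli [CFMMR] ask for a classification of the domains supporting (1), and point out that the analogue of the Berestycki–Caffarelli–Nirenberg conjecture [BCN] is open. Their splitting theorems require $|\Omega\cap B_R|=o(R^2\log R)$. This excludes half-spaces for $n\ge3$ and flat slabs for $n\ge4$, and leaves the following question.

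**Question.** In which dimensions must a solution of (1) over an epigraph, or over a slab with $c_1c_2\le0$, be 1D?

For slabs, the threshold is that of the Bernstein problem.

**Theorem 1.** *Let $f'\le0$, and let $u$ be a non-constant solution of (1) in a slab of $\mathbb R^n$ with $c_1c_2\le0$. Suppose that $\inf u>-\infty$ and that $f(u)$ is bounded. If $n\le8$, then $u$ is 1D. The same holds in every dimension if $\phi_1\ge-C(1+|x'|)$ or $\phi_2\le C(1+|x'|)$.*

**Theorem 2.** *Let $n\ge9$, and let $f$ be smooth with $f'\le0$. Let $b_1,b_2,c_1,c_2$ be the data of any monotone 1D solution in a slab whose gradient does not vanish in the closed slab. Then (1) has a smooth bounded solution with the same data and with $\partial_nu>0$, in a slab for which neither $\phi_1$ nor $\phi_2$ is affine.*

For the physical problem on an epigraph, no hypothesis on $u$ is needed.

**Theorem 3.** *Let $n\le8$ and $f(u)=-\kappa u$ with $\kappa>0$. If an epigraph of $\mathbb R^n$ supports a non-constant solution of (1), then it is a half-space and the solution is 1D.*

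**Remark 4.**

- Theorems 1 and 2 cover minimal graphs, CMC graphs and $f(u)=-\kappa u$. In the last case the bounds in Theorem 1 are automatic.
- For slabs, Theorem 1 extends cases (ii) and (iii) of the Euclidean CMC theorems of [CFMMR] up to $n=8$, and removes their volume assumption. We do not treat the more general "mildly transverse" boundaries of that paper.
- Sharpness is proved only for slabs with $c_1c_2\ne0$. We expect Theorem 3 to fail for $n\ge9$, but do not prove it.
- Minimal graphs over epigraphs are a different, scale-invariant problem. Edelen, Li and Zhu [ELZ] show that the positive ones are affine up to the first dimension in which a singular minimizing capillary cone exists. Our proofs do not involve these cones.

### 1.1 The general setting

Theorems 1 and 3 follow from a result in which $f$ need not be monotone. Let $\Omega=\{\phi_1<x_n<\phi_2\}$, where now $\phi_1\equiv-\infty$ and $\phi_2\equiv+\infty$ are allowed.

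**Definition 5.** A solution of $\mathscr M[u]+f(u)=0$ in $\Omega$ is a *monotone capillary graph* if $\partial_nu>0$ and there are real numbers $b_1<b_2$ such that, for $j=1,2$:

- $u(x',x_n)\to b_j$ as $x_n\to\phi_j(x')$, for each $x'$;
- if $\phi_j$ is finite, $\partial_\eta u$ equals a constant $c_j$ on its graph;
- if $\phi_j$ is infinite, $f'(b_j)<0$. In this case we set $c_j=0$.

**Theorem 6.** *A monotone capillary graph is 1D if $n\le8$. It is 1D in every dimension if one of its level sets lies in $\{x_n\ge-C(1+|x'|)\}$ or in $\{x_n\le C(1+|x'|)\}$.*

For $\Omega=\mathbb R^n$ this is the counterpart of Savin's theorem [Sa] for the mean curvature operator, with no gradient bound assumed. See [FSV] for low dimensions.

The closest earlier results concern the Laplacian. Rigidity for $n\le8$ is due to Savin (see also K. Wang [W]), to Valdinoci [Va] for Bernoulli jets, and to Wang and Wei [WW] for monotone solutions in epigraphs. For the Allen–Cahn equation, the recent preprint [OA] removes Savin's limit condition. Counterexamples for $n\ge9$ are due to del Pino, Kowalczyk and Wei [DKW], to Kamburov [Ka] for slabs, and to del Pino, Pacard and Wei [DPW] for epigraphs.

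Our proof of Theorem 6 starts from an inequality of Modica type [Mo, CGS], which we prove on the graph so that no gradient bound is required. This inequality turns the integral of the normal across the level sets into a calibration of $\mathbb R^n$. (For calibrations of monotone solutions in the semilinear case, see [AAC].) It also yields a mean value inequality for convex functions, of the kind used by De Philippis, Gasparetto and Schulze [DGS] to prove Allard's theorem. We apply that inequality to two opposite affine functions. The resulting approximate mean value *identity* improves flatness directly, and no regularity theory at the free boundary is needed.

For Theorem 2 we use barriers, as Kamburov does, and curvature expansions as in [DKW, DPW]. The model hypersurface is glued from leaves of the foliation around the Simons cone and a Jacobi field, in the spirit of Székelyhidi [Sz]. Our barriers exist only outside a large cylinder, and we control the inside by translating them.

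Sections 2 and 3 prove Theorem 6, and Section 4 deduces Theorems 1 and 3. Section 5 builds the barriers and Section 6 proves Theorem 2. An auxiliary existence result is postponed to the Appendix.

## 2. A first integral and a calibration

In Sections 2 and 3, $u$ is a monotone capillary graph, extended by $b_1$ below $\Omega$ and by $b_2$ above it. Put
$$I=(b_1,b_2),\qquad W=\sqrt{1+|\nabla u|^2},\qquad N=\nabla u/W,\qquad\Theta=1/W.$$
Define $\psi:\mathbb R^{n-1}\times I\to\mathbb R$ by $u(x',\psi(x',z))=z$, and regard $N,\Theta$ also as functions of $(x',z)$. The functions $u$ and $\psi$ describe the same hypersurface $\Sigma$, so
$$\mathbf T\psi:=\frac{D\psi}{\sqrt{1+|D\psi|^2}}=(-N',\Theta),\qquad\operatorname{div}\mathbf T\psi=f(z). \tag{2}$$

We use the interior gradient estimate [Ko]. If $\mathscr M[v]=h(x,v)$ in a ball, with $h\in C^1$ and $h_v\ge0$, then $|\nabla v|$ at the centre is bounded in terms of the radius, the oscillation of $v$ and the $C^1$ norm of $h$.

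If $\phi_j$ is infinite, the vertical translates of $u$ converge locally uniformly to $b_j$ by Dini's theorem. By the gradient estimate and elliptic regularity they converge in $C^2_{\rm loc}$, and $f(b_j)=0$. In all cases, therefore, $\Theta(x',z)\to(1+c_j^2)^{-1/2}$ as $z\to b_j$.

**Lemma 7.** *There is a primitive $G$ of $f$ such that $G(b_j)=(1+c_j^2)^{-1/2}$ for $j=1,2$, and $0\le G(u)\le\Theta$ in $\Omega$. In particular, $G<1$ on $I$.*

*Proof.* Let $g_R(z)\in[0,1]$ be the mean of $\Theta(\cdot,z)$ over $\{|x'|<R\}$. It has the stated limits at $b_1,b_2$, and (2) gives $|g_R'-f|\le(n-1)/R$. Hence $g_R$ converges to a primitive $G$ with those end values, and $0\le G\le1$.

We now compute in the metric of $\Sigma$. Let $A$ be its shape operator and $H=-f(u)$ its mean curvature. The standard identities
$$|\nabla u|^2=1-\Theta^2,\quad\Delta u=H\Theta,\quad\nabla\Theta=-A\nabla u,\quad\Delta\Theta=-|A|^2\Theta+f'(u)|\nabla u|^2$$
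show that $P=G(u)-\Theta$ satisfies
$$\nabla P=(A-H)\nabla u,\qquad\Delta P=(|A|^2-H^2)\Theta.$$
With $\mathbf e=\nabla u/|\nabla u|$ we have $|A|^2-H^2\ge2H(A(\mathbf e,\mathbf e)-H)$. Thus $\Delta P\ge-2|H||\nabla P|/|\nabla u|$.

Suppose that $\sup P=2\delta>0$. On $\{P>\delta\}$ we have $\Theta<1-\delta$, so $|\nabla u|^2\ge\delta$ and $\Delta P\ge-C|\nabla P|$. The function $h=\sqrt{1+|x|^2}$ has bounded gradient and Laplacian on $\Sigma$, because $H$ is bounded. For fixed $K$ and small $\varepsilon$, the function $P+\varepsilon e^{Ku}-\varepsilon^2h$ attains its maximum in $\{P>\delta\}$. The maximum point is interior, since $P=0$ on $\partial\Omega$. There $|\nabla P|\le\varepsilon Ke^{Ku}+\varepsilon^2$, and so
$$0\ge\varepsilon e^{Ku}(K^2\delta-CK)-C\varepsilon^2.$$
This is false for $K$ large and then $\varepsilon$ small. ∎

Set
$$\sigma=\sqrt{1-G^2},\qquad\sigma_0=\int_I\sigma,\qquad e=W-G(u),\qquad d\mu=e\,\mathbf 1_\Omega\,dx,\qquad E_z=\{u>z\}.$$
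Lemma 7 and the Cauchy–Schwarz inequality give
$$|N|\le\sigma(u),\qquad e\ge\sigma(u)|\nabla u|,\qquad e\ge(1-G(u))W. \tag{3}$$

**Lemma 8.** *The field $V(x)=\int_IN(x',z)\,dz$ is weakly divergence free in $\mathbb R^n$, and $|V|\le\sigma_0$. For $\varphi\in{\rm Lip}_c(\mathbb R^n)$,*
$$\int\varphi\,d\mu=-\int_I\int_{E_z}\langle N(x',z),\nabla\varphi(x)\rangle\,dx\,dz. \tag{4}$$
*In particular, $\mu(B_R(x))\le CR^{n-1}$ for all $x$ and $R$.*

*Proof.* By (2), the field $x\mapsto N(x',z)$ has divergence $\partial_z(\Theta-G)$, and $\Theta-G\to0$ at both ends of $I$. Together with (3), this proves the claims on $V$. The divergence theorem gives
$$-\int_{E_z}\langle N,\nabla\varphi\rangle=\int_{\partial E_z}\varphi|N|+\int_{E_z}\varphi\,\partial_z(\Theta-G).$$
Integrate over compact intervals exhausting $I$. By the coarea formula, the first term gives $\int_\Omega\varphi|\nabla u|^2/W$. By Fubini's theorem, the second gives $\int_\Omega\varphi(\Theta-G(u))$. Their sum is $\int\varphi\,d\mu$. ∎

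Fix $z_0\in I$, and let $\Lambda=\{u=z_0\}$ and $\delta(x)=\operatorname{dist}(x,\Lambda)$. We may assume $0\in\Lambda$.

**Lemma 9.** *For $x\in\Lambda$ and $R>0$, we have $\int_{B_R(x)}(\delta+\delta^2)\,d\mu\le CR^{n-1}$.*

*Proof.* We first check that
$$\int_z^{b_2}\sigma\le C(1-G(z))\qquad\text{for }z\ge z_0.$$
This is clear if $c_2\ne0$. If $\phi_2$ is infinite, both sides are comparable to $(b_2-z)^2$.

If $\phi_2$ is finite and $c_2=0$, then $f(b_2)\ge0$ because $G\le G(b_2)$. Were $f(b_2)=0$, (3) would give $|\nabla u|\le C(b_2-u)$ for $u$ near $b_2$, and $u$ could not reach $b_2$. So $f(b_2)>0$, and the inequality follows. In the same way, $\int_{b_1}^z\sigma\le C(1-G(z))$ for $z\le z_0$.

If $\varphi\ge0$ vanishes on $E_{z_0}$, then (3) and (4) give
$$\int\varphi\,d\mu\le\int|\nabla\varphi|\Big(\int_{b_1}^u\sigma\Big)dx\le C\int|\nabla\varphi|\,d\mu.$$
If $\varphi$ vanishes off $E_{z_0}$, use $\operatorname{div}V=0$ to pass to the complement of $E_z$ in (4), with the same result. Hence the inequality holds for every $\varphi\ge0$ vanishing on $\Lambda$.

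Let $\chi$ be a cut-off between $B_R(x)$ and $B_{2R}(x)$ with $|\nabla\chi|\le1/R$. Apply the inequality first to $\delta\chi$, whose gradient is at most $3$. Then apply it to $\delta^2\chi$, whose gradient is at most $4\delta$. ∎

## 3. Mean values and splitting

Fix a smooth non-increasing function $\gamma\ge0$ on $[0,\infty)$ that is constant on $[0,\frac12]$, vanishes on $[1,\infty)$, and satisfies $\sigma_0\int_{\mathbb R^{n-1}}\gamma(|y|)\,dy=1$. Define
$$M_r[h](x)=r^{1-n}\int\gamma\Big(\frac{|y-x|}r\Big)h(y)\,d\mu(y).$$

**Lemma 10.** *If $h\ge0$ is convex, then $M_r[h](x)$ is non-decreasing in $r$.*

*Proof.* The tensor $\mathcal S=e\,{\rm Id}-\nabla u\otimes\nabla u/W$ is divergence free in $\Omega$. It has the eigenvalue $e$ on $\nabla u^\perp$ and the eigenvalue $\Theta-G(u)$ in the direction of $\nabla u$. By Lemma 7,
$$0\le\mathcal S\le e\,{\rm Id},\qquad\operatorname{tr}\mathcal S\ge(n-1)e,\qquad\mathcal S\eta=0\ \text{ on }\partial\Omega.$$
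Hence $\int_\Omega\langle\mathcal S,\nabla Y\rangle=0$ for every smooth compactly supported field $Y$ on $\mathbb R^n$.

We may assume that $h$ is smooth and $x=0$. Take
$$Y=h\,\gamma(|y|/r)\,y+r^2\Big(\int_{|y|/r}^\infty t\gamma(t)\,dt\Big)\nabla h.$$
The terms containing $y\otimes\nabla h$ cancel by symmetry of $\mathcal S$, and the term containing $\nabla^2h$ is non-negative. Therefore
$$0\ge\int h\Big[(n-1)\gamma+\frac{|y|}r\gamma'\Big]d\mu=-r^n\frac{d}{dr}M_r[h](0).\qquad∎$$

If moreover $\int_{B_R}h\,d\mu=O(R^{n-1})$, then $|\nabla M_R[h]|\le C/R$ on $B_R$. So the limit $M_\infty[h]$ as $R\to\infty$ is finite and independent of the centre.

From now on we assume one of the hypotheses of Theorem 6. In the second case, $\Lambda$ is the level set mentioned there. Put
$$\theta(R)=\min_{|\omega|=1}\ \max_{\Lambda\cap\overline B_R}|\langle\omega,x\rangle|.$$

**Lemma 11.** *We have $M_r[1]\le M_\infty[1]=1$. Moreover, $M_r[1]\to1$ uniformly on $\Lambda$, and $\theta(R)=o(R)$.*

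*Proof.* For $x\in\Lambda$, the hypersurface $\Sigma$ has bounded mean curvature and no boundary in a ball of fixed small radius about $(x,z_0)$. The monotonicity formula for area, (3) and Lemma 10 give
$$M_r[1]\ge c>0\quad\text{on }\Lambda,\qquad r\ge2. \tag{5}$$

Take $x_j\in\Lambda$ and $R_j\to\infty$. Rescale by $x\mapsto(x-x_j)/R_j$, dividing $\mu$ by $R_j^{n-1}$. By (3) and Lemma 8, the rescalings of $\int_{b_1}^u\sigma$ are bounded in $BV_{\rm loc}$. For compact $K\subset I$, the rescaled sets $\{u\in K\}$ locally have volume $O(1/R_j)$.

Along a subsequence, all the rescaled sets $E_z$ therefore converge in $L^1_{\rm loc}$ to one set $E$. The measures converge to some $\mu_\infty\ge\sigma_0|D\mathbf 1_E|$. The fields $V$ converge weakly\* to a divergence free field $V_\infty$ with $|V_\infty|\le\sigma_0$.

Let $\varphi\ge0$ be a test function, and let $F$ differ from $E$ only where $\varphi=1$. Passing to the limit in (4),
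$$\int\varphi\,d\mu_\infty=-\int_E\langle V_\infty,\nabla\varphi\rangle=-\int_F\operatorname{div}(\varphi V_\infty)\le\sigma_0\int\varphi\,d|D\mathbf 1_F|.$$
Thus $\mu_\infty=\sigma_0|D\mathbf 1_E|$ and $E$ minimizes perimeter. Also $E+te_n\subseteq E$ for $t>0$. By (5), every limit of rescaled points of $\Lambda$ lies in $\partial E$. In particular $0\in\partial E$.

Take first $x_j=0$. By De Giorgi's argument, a tangent cone at infinity of a minimizing set with this monotonicity is either a half-space or a vertical cylinder over a minimizing cone of $\mathbb R^{n-1}$ (see [Gi, Ch. 17] and [Si]). For $n\le8$ the cylinder is a half-space too, by Simons' theorem. Under the linear bound a cylinder is impossible, because $E$ or its complement contains no vertical line. So $E$ has density one at infinity and is a half-space. It follows that $M_\infty[1]=1$ and $\theta(R)=o(R)$.

For general $x_j$, the bound $M_r[1]\le1$ shows that $E$ again has density one at infinity. So $\partial E$ is a hyperplane through $0$, and $M_{R_j}[1](x_j)\to1$. ∎

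**Proposition 12.** *The level set $\Lambda$ lies between two parallel hyperplanes.*

*Proof.* Fix $\varepsilon>0$, and choose $r_0$ with $M_{r_0}[1]\ge1-\varepsilon$ on $\Lambda$. Let $R\ge r_0$, and let $\ell=\langle\omega,\cdot\rangle$ realize $\theta=\theta(4R)$. Then $|\ell|\le\theta+\delta$ on $B_{2R}$, so the convex function $h=(\theta+\ell)_+$ satisfies $h\le\theta+\ell+\delta$ there. For $x\in\Lambda\cap\overline B_R$, Lemmas 9–11 give
$$(1-\varepsilon)(\theta+\ell(x))-r_0\le M_{r_0}[h](x)\le M_R[h](x)\le\theta+M_R[\ell](x)+C.$$
The same holds for $-\ell$. Hence
$$|\ell-M_R[\ell]|\le2\varepsilon\theta+C_\varepsilon\qquad\text{on }\Lambda\cap\overline B_R. \tag{6}$$

The function $g=M_R[\ell]$ is smooth. By Lemma 9, $|\nabla^jg|\le C(\theta+1)R^{-j}$ on $B_R$ for $j=1,2$, with $C$ independent of $\varepsilon$. Apply (6) at $0$ and at $x\in\Lambda\cap\overline B_{4\tau R}$, where $\tau<1/4$. Taylor's formula gives
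$$|\langle\omega-\nabla g(0),x\rangle|\le4\varepsilon\theta+2C_\varepsilon+C\tau^2(\theta+1).$$
For large $R$ we have $|\nabla g(0)|\le1/2$, because $\theta=o(R)$. Choosing first $\tau$ and then $\varepsilon$ small, we obtain
$$\theta(\tau R)\le\tfrac\tau2\,\theta(R)+C'\qquad\text{for all large }R.$$
Iterating, $\theta(R)\le(\tau/2)^j\theta(R/\tau^j)+2C'\le2^{-j}R+2C'$ for every $j$. So $\theta$ is bounded, and any limit of the minimizing directions $\omega$ proves the claim. ∎

*Proof of Theorem 6.* Let $\ell=\langle\omega,\cdot\rangle$ be bounded on $\Lambda$, with $|\omega|=1$. Since $\Lambda$ is an entire graph, we may take $\omega_n>0$. Put
$$m^+=\sup_\Lambda\ell,\qquad m^-=\inf_\Lambda\ell,\qquad s(z)=\int_{z_0}^z\frac G\sigma.$$
The functions $\psi^\pm$ defined by $\ell(x',\psi^\pm(x',z))=m^\pm+s(z)$ solve the equation in (2).

**Step 1: $\psi^-\le\psi\le\psi^+$.** By the symmetry $(x,z)\mapsto(-x,-z)$, it suffices to prove the second inequality.

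By Lemma 7, $s(u)$ is $1$-Lipschitz on $\mathbb R^n$. Starting at a point $x$ with $u(x)\le z_0$ and moving in the direction $\omega$, we reach $\Lambda$ within distance $m^+-\ell(x)$. Hence $-s(u(x))\le m^+-\ell(x)$, which is the claim for $z\le z_0$.

For $z\ge z_0$, let $G_\varepsilon=G+\varepsilon(b_2-z)$. Let $[z_0,z_\varepsilon)\subseteq I$ be the largest interval on which $G_\varepsilon<1$, and define $\psi_\varepsilon$ there like $\psi^+$, with $G_\varepsilon$ in place of $G$. Then
$$\operatorname{div}(\mathbf T\psi-\mathbf T\psi_\varepsilon)=\varepsilon.$$
Multiply by $w\chi$, where $w=\min\{(\psi-\psi_\varepsilon)_+,1\}$ and $\chi=e^{-\varepsilon|x'|/4}$, and integrate by parts. We have $w=0$ at $z_0$ and $\limsup(\Theta-G_\varepsilon)\le0$ at $z_\varepsilon$. Also $\langle\mathbf T\psi-\mathbf T\psi_\varepsilon,Dw\rangle\ge0$. Thus
$$\varepsilon\int w\chi\le2\int w|\nabla\chi|=\frac\varepsilon2\int w\chi<\infty,$$
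and $w=0$. Let $\varepsilon\to0$, noting that $z_\varepsilon\to b_2$.

**Step 2: $m^+=m^-$.** By Step 1 and the interior gradient estimate, $D\psi$ is bounded on $\mathbb R^{n-1}\times K$ for each compact $K\subset I$. So $\psi^+-\psi\ge0$ solves a linear equation that is uniformly elliptic on these sets.

Choose $x_j\in\Lambda$ with $\ell(x_j)\to m^+$. By Harnack's inequality and interior estimates, $(\psi^+-\psi)(x_j'+\cdot\,,\cdot)\to0$ in $C^1_{\rm loc}$. In the variables $(x',z)$, the measure $\mu$ has density $\sqrt{1+|D\psi|^2}-G\psi_z$. For $\psi^+$ this density equals $\sigma/\omega_n$.

Let $h\ge0$ be convex and Lipschitz on $\mathbb R$. In the inequality $M_r[h\circ\ell](x_j)\le M_\infty[h\circ\ell]$, let $j\to\infty$ and then $r\to\infty$. Fatou's lemma, and the same argument for $m^-$, give
$$\frac1{\sigma_0}\int_Ih(m^\pm+s)\,\sigma\,dz\le M_\infty[h\circ\ell].$$
Use $h(t)=(L+t)_+$ with $m^+$ and $h(t)=(L-t)_+$ with $m^-$, and add. Since $|\ell|\le C+\delta$, Lemma 9 yields
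$$2L+m^+-m^-\le2L+M_\infty[(|\ell|-L)_+]\le2L+C/L.$$
Letting $L\to\infty$ gives $m^+=m^-$. Hence $\psi=\psi^+$, and $u$ is 1D. ∎

## 4. Monotonicity and proof of the rigidity theorems

We use the gradient estimate in the Appendix of [CFMMR]. If $f'\le0$, $f(u)$ is bounded and $\inf u>-\infty$, then
$$\sup_\Omega|\nabla u|\le\max\Big\{\sqrt{n/2},\ \sup_{\partial\Omega}|\nabla u|\Big\}.$$
For related monotonicity results, see [CMR, CFMMR, ELZ].

**Lemma 13.** *Under these three assumptions, let $u$ be a non-constant solution of (1), either in a slab with $c_1\ge0\ge c_2$ or in an epigraph with $c_1\ge0$. Then $\partial_nu>0$ in $\Omega$.*

*Proof.* Extended by its boundary values, $u$ is Lipschitz on $\mathbb R^n$. On $\partial\Omega$ we have $\partial_nu\ge0$. Differentiate the equation and use $f'\le0$. It follows that $w=(\partial_nu)_-$, extended by zero, is a bounded weak subsolution of a uniformly elliptic equation in divergence form on $\mathbb R^n$.

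Let $m=\sup w$. The weak Harnack inequality [GT, Theorem 8.18] gives
$$\frac1{|B_R|}\int_{B_R}(m-w)\le C\inf_{B_R}(m-w)\to0.$$
If $m>0$, a subsequence of $u(Rx)/R$ therefore converges to a function whose $x_n$-derivative is identically $-m$. That limit is non-negative because $\inf u>-\infty$, a contradiction.

So $\partial_nu\ge0$. By the strong maximum principle, either $\partial_nu>0$, or $\partial_nu\equiv0$ and $u\equiv b_1$. ∎

*Proof of Theorem 1.* After reflecting $x_n$ if necessary, $c_1\ge0\ge c_2$. Apply Lemma 13 and Theorem 6. ∎

*Proof of Theorem 3.* We compare with hemispheres, following Concus and Finn [CF]. Given $x_0\in\Omega$ and $\rho>0$, maximize $u+\sqrt{\rho^2-|x-x_0|^2}$ on $\overline\Omega\cap\overline B_\rho(x_0)$. At the maximum point $u\ge u(x_0)$. That point lies either on $\partial\Omega$ or in $\Omega\cap B_\rho(x_0)$, and in the second case $\kappa u\le n/\rho$ there.

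The same argument applies to $-u$. So $u$ is bounded, and $|u|\le n/(\kappa\operatorname{dist}(\cdot,\partial\Omega))$. In particular $u\to0$ as $x_n\to\infty$, for each $x'$. Changing the sign of $u$ we may assume $c_1\ge0$. Lemma 13 and Theorem 6 now apply, with $b_2=0$. ∎

## 5. Barriers in dimension nine

Taking products with $\mathbb R^{n-9}$, it suffices to prove Theorem 2 for $n=9$. Label the data so that $b_1<b_2$. The given 1D solution has $\Theta=G(u)$, where $G'=f$ and $0<G<1$ on $\overline I$. We keep the notation $\sigma,\sigma_0,z_0$. We now normalize the primitive $s$ of $G/\sigma$ by $\int_I\sigma s=0$.

From here on $x\in\mathbb R^8$ and $r=|x|$. Write $\Theta[\psi]=\psi_z/\sqrt{1+|D\psi|^2}$. By (2), we must find a non-flat solution of
$$\mathscr M[\psi]=f(z),\quad\psi_z>0\quad\text{in }\mathbb R^8\times\overline I,\qquad\Theta[\psi]=G\quad\text{for }z=b_1,b_2. \tag{7}$$
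In this section, $O$-estimates for functions defining hypersurfaces include derivatives, each derivative gaining a factor $1/r$.

### 5.1 Thickening a hypersurface

Let $S=\{x_9=F(x)\}$ be a graph over $\{r>\rho/2\}$, with upward normal $\mathbf n$, shape operator $A$ and mean curvature $H=\mathscr M[F]$. We call $S$ *admissible* if:

- the vertical component $\mathbf n_9$ is comparable to $r^{-2}$;
- in balls of radius $cr$ about its points with $r\ge3\rho/4$, $S$ is a single graph over its tangent plane, and $|\nabla^jA|\le C_jr^{-1-j}$ for all $j$.

All constants below are independent of $\rho$.

**Lemma 14.** *There are constants $k_0,\dots,k_3$, depending only on $G$, such that*
$$\mathcal H=H+k_0\operatorname{tr}A^3+Q,\qquad Q=k_1\operatorname{tr}A^4+k_2|A|^4+k_3\Delta_S|A|^2,$$
*has the following property. Let $S$ be admissible, $\rho$ large and $\iota\in\{-1,0,1\}$. Then there is a smooth function $\Psi$ on $\{r\ge\rho\}\times\overline I$ with $\Psi_z>0$, $|\Psi-F|\le Cr^2$ and*
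$$|\mathscr M[\Psi]-f-\sigma\mathcal H|\le C(r^{-5}+r^{-2}|H|),$$
$$|\Theta[\Psi]-G-\iota r^{-5}(z-z_0)|\le Cr^{-6}\qquad\text{for }z=b_1,b_2.$$
*Here $H$ and $\mathcal H$ are evaluated at the point of $S$ nearest to $(x,\Psi(x,z))$.*

*Proof.* Let $d$ be the signed distance from $S$, positive above $S$, and let $y\in S$ be the nearest point. Consider the hypersurface $\{d=\xi(y,z)\}$, where
$$\xi(y,z_0)=s(z_0),\qquad\frac{\xi_z}{\sqrt{1+\xi_z^2}}=G+\chi,\qquad\chi=\sum_P P(y)\chi_P(z)+\iota r^{-5}(z-z_0).$$
The sum runs over the five invariants $P=|A|^2,\ \operatorname{tr}A^3,\ \operatorname{tr}A^4,\ |A|^4,\ \Delta_S|A|^2$. The functions $\chi_P$ will vanish at $b_1$ and $b_2$. We have
$$\xi=s+|A|^2s_2+O(r^{-3}),\qquad(1+\xi_z^2)^{-1/2}=\sigma+|A|^2\sigma_2+O(r^{-3}),$$
where $s_2(z)$ and $\sigma_2(z)$ depend only on $\chi_{|A|^2}$.

Since $\nabla_y\xi=O(r^{-3})$ and $\partial_9d=\mathbf n_9$, the derivative $\partial_9(d-\xi)$ is comparable to $r^{-2}$ where $d$ is bounded. So the hypersurface is a graph $x_9=\Psi(x,z)$, with $\Psi_z>0$ and $|\Psi-F|\le Cr^2$. Moreover $\Theta[\Psi]=G+\chi+O(r^{-6})$.

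Take the divergence of the unit normal, using $-\Delta d=\operatorname{tr}\big(A(1-dA)^{-1}\big)$. This gives
$$\mathscr M[\Psi]=f+\chi_z+\frac{H+\xi|A|^2+\xi^2\operatorname{tr}A^3+\xi^3\operatorname{tr}A^4+\Delta_S\xi}{\sqrt{1+\xi_z^2}}+O(r^{-5}).$$
Up to the permitted error, the right side equals $f+\sigma H+\sum_PP\,(\chi_P'+a_P)$. The five coefficients $a_P$ are, in order,
$$\sigma s,\qquad\sigma s^2,\qquad\sigma s^3,\qquad\sigma s_2+\sigma_2s,\qquad\sigma s_2.$$
Starting with $P=|A|^2$, define $\chi_P$ by $\chi_P(b_1)=0$ and $\chi_P'+a_P=\sigma\sigma_0^{-1}\int_Ia_P$. Then $\chi_P(b_2)=0$. The constant $\sigma_0^{-1}\int_Ia_P$ vanishes for $P=|A|^2$, and the other four constants are $k_0,\dots,k_3$. ∎

### 5.2 An approximate solution of $\mathcal H=0$

For $x=(x^1,x^2)\in\mathbb R^4\times\mathbb R^4$, put
$$p=\frac{|x^1|+|x^2|}{\sqrt2},\qquad q=\frac{|x^1|-|x^2|}{\sqrt2}.$$
The Simons cone is $L_0=\{q=0\}$. We need the following facts from [BDG], [HS] and [Sz, Proposition 3.3].

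There is a smooth $O(4)\times O(4)$-invariant minimal hypersurface $L_1\subset\{q>0\}$, transverse to the rays from the origin, whose dilations foliate $\{q>0\}$. Outside a compact set it is given by
$$q=p^{-2}+\beta p^{-3}+O(p^{-8}). \tag{8}$$

Let $L_{-1}$ be its image under $x^1\leftrightarrow x^2$, and let $L_l=|l|^{1/3}L_{\operatorname{sgn}l}$. Orient the leaves by the normal $\nu$ pointing towards increasing $l$, and let $J=\Delta+|A|^2$ be their Jacobi operator.

Define $F_0=-l$ on $L_l$. This function is even and homogeneous of degree $3$. By (8) it is $C^1$, and $-\nabla F_0=|\nabla F_0|\nu$ with $|\nabla F_0|$ comparable to $r^2$. Since $\beta\ne0$ by [Sz], $F_0$ is not $C^2$ across the cone, so its graph cannot serve as our model.

**Lemma 15.** *There is an admissible graph $S=\{x_9=F(x)\}$, defined for large $r$, with*
$$|F-F_0|\le Cr,\qquad|H|\le Cr^{-3},\qquad|\mathcal H|\le Cr^{-4-1/9}.$$
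*In a ball of radius $cr$ about each of its points $(x,x_9)$, it is the normal graph of a function $O(r^{-1})$ over $L_{-x_9}\times\mathbb R$.*

*Proof.* Write $t=-x_9$ and $t^{\langle a\rangle}=\operatorname{sgn}(t)|t|^a$.

**Step 1: corrected leaves.** On $L_1$, the function $v=\langle x,\nu\rangle=3p^{-2}+O(p^{-3})$ is a positive Jacobi field. The orbits have volume proportional to $m=(p^2-q^2)^3$. For an invariant function $g$, the equation $Jh=g$ has the smooth solutions
$$h=v\int\frac1{v^2m}\Big(\int_0vgm\Big), \tag{9}$$
where the integrals are in arclength from the singular orbit.

On the cone, $\operatorname{tr}A^3=0$ and $Q=kp^{-4}$ for a constant $k$. So on $L_1$ we have $\operatorname{tr}A^3=O(p^{-6})$ and $Q=kp^{-4}+O(p^{-7})$. Choosing the free constant in (9), we find solutions of
$$Jh_3=-k_0\operatorname{tr}A^3,\qquad h_3=\beta'p^{-3}+O(p^{-4}),$$
$$Jh_4=-Q,\qquad h_4=-kp^{-2}\log p+O(p^{-3}\log p).$$
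Transfer them to $L_{-1}$, changing the sign of $h_3$.

For large $\varrho=|l|^{1/3}$, let $\widetilde L_l$ be the normal graph over $L_l$ of $\varrho^{-1}h_3(x/\varrho)+\varrho^{-2}h_4(x/\varrho)$. This function is $O(r^{-1})$. Hence the quadratic error in $H$ and the change in the other terms of $\mathcal H$ are both $O(r^{-5})$. Thus $|\mathcal H(\widetilde L_l)|\le Cr^{-5}$. For $p\ge C\varrho$, the hypersurface $\widetilde L_l$ is given by
$$q=\frac l{p^2}+\frac{\beta l^{\langle4/3\rangle}+\beta'l^{\langle2/3\rangle}}{p^3}-\frac k{p^2}\log\frac p\varrho+O\Big(\frac{|l|^3}{p^8}+\frac{|l|}{p^4}+\frac\varrho{p^3}\log\frac p\varrho\Big). \tag{10}$$
By scaling, each derivative in $l$ gains a factor $1/|l|$ in the remainder.

**Step 2: the inner region $|t|\ge p^{5/3}$.** Here we take the hypersurface whose slice at $t$ is $\widetilde L_{l(t)}$, where
$$l(t)=t+\beta\gamma_0t^{\langle1/3\rangle}-\tfrac k3\log|t|,\qquad\gamma_0=\tfrac4{3\sqrt3}.$$
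Near a point at level $t_0$, write it as the normal graph of a function $w$ over $\widetilde L_{l(t_0)}\times\mathbb R$, with $w=0$ at $t=t_0$. Then $w_t$ is positive and comparable to $r^{-2}$, and
$$\partial_t^jw=O(r^{-3}|t|^{4/3-j}),\qquad j\ge2.$$
This follows from (10) where $p\ge C\varrho$, and from scaling where $r$ is comparable to $\varrho$. In particular $w=O(r^{-1})$ on balls of radius $cr$. At $t=t_0$ we get
$$|\mathcal H|\le C(r^{-5}+|w_{tt}|)\le Cr^{-3-10/9}.$$

**Step 3: the outer region $|t|\le2p^{5/3}$.** Here we use a graph $q=q(p,t)$. Its mean curvature is odd in $q$. The linear part is
$$q_{pp}+q_{tt}+\frac6pq_p+\frac6{p^2}q=p^{-3}(\partial_p^2+\partial_t^2)(p^3q).$$
The functions $Z_a=\operatorname{Im}(p+it)^a/\sin(a\pi/2)$ are harmonic for $p>0$. Set $\beta''=\beta'+\frac43\beta^2\gamma_0$ and
$$q_{\rm out}=\frac t{p^2}+\frac{\beta Z_{4/3}+\beta''Z_{2/3}}{p^3}-\frac k{p^2}\log p.$$
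The linear part then equals $-kp^{-4}$. In this region $q_{\rm out}=O(p^{-1/3})$, so
$$H=-kp^{-4}+O(p^{-5}),\qquad\operatorname{tr}A^3=O(p^{-13/3}),\qquad Q=kp^{-4}+O(p^{-16/3}).$$
Hence $|\mathcal H|\le Cp^{-13/3}$. Also $\partial_tq_{\rm out}=p^{-2}(1+o(1))$.

**Step 4: gluing.** Let $p^{5/3}\le|t|\le2p^{5/3}$. There,
$$Z_{4/3}=t^{\langle4/3\rangle}+\gamma_0p\,t^{\langle1/3\rangle}+O(p^2|t|^{-2/3}),\qquad Z_{2/3}=t^{\langle2/3\rangle}+O(p|t|^{-1/3}),$$
$$l(t)^{\langle4/3\rangle}=t^{\langle4/3\rangle}+\tfrac43\beta\gamma_0t^{\langle2/3\rangle}+O(|t|^{1/3}\log|t|).$$
Consequently both $q_{\rm out}$ and the function (10) with $l=l(t)$ equal
$$\frac{t+\beta\gamma_0t^{\langle1/3\rangle}-k\log p}{p^2}+\frac{\beta t^{\langle4/3\rangle}+\beta''t^{\langle2/3\rangle}}{p^3}+O(p^{-2-1/9}).$$
Interpolate between them with a cut-off in $|t|p^{-5/3}$. This changes $\mathcal H$ by $O(p^{-4-1/9})$ and $q_t$ by $o(p^{-2})$.

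Call the resulting hypersurface $S$. The formulas above show that it is $O(r^{-1})$-close to $L_t\times\mathbb R$ on balls of radius $cr$. Its slices move in the direction $\nu$ with speed comparable to $r^{-2}$. Hence each $x$ with $r$ large lies on exactly one slice, and $|t+F_0(x)|\le Cr$ for that slice. So $S$ is an admissible graph. The bound on $H$ follows from the bound on $\mathcal H$. ∎

### 5.3 The barriers

Apply Lemma 14 to $S$ with $\iota=0$, and multiply by a radial cut-off. We obtain a smooth function $\Psi$ on $\mathbb R^8\times\overline I$ with
$$\Psi_z\ge0,\qquad|\Psi-F_0|\le C(1+r^2).$$
Put $\alpha=1/10$.

**Proposition 16.** *There are $a_1,a_2,C>0$ such that, for every large $\rho$, there are smooth functions $\Psi_\rho^-<\Psi<\Psi_\rho^+$ on $\{r\ge\rho\}\times\overline I$ with*
$$\pm(\mathscr M[\Psi_\rho^\pm]-f)<0,\qquad\pm(z-z_0)(\Theta[\Psi_\rho^\pm]-G)>0\ \text{ for }z=b_1,b_2, \tag{11}$$
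$$a_1\rho^3(\rho/r)^\alpha-Cr^2\le\pm(\Psi_\rho^\pm-F_0)\le a_2\rho^3(\rho/r)^\alpha+Cr^2. \tag{12}$$

*Proof.* Take the outer integral in (9) from infinity. This gives $\zeta>0$ on $L_{\pm1}$ with
$$J\zeta=-r^{-4-\alpha},\qquad\zeta=cp^{-2-\alpha}+O(p^{-3}),\qquad c>0.$$
Far out on these two leaves, interpolate between the vector fields $\zeta\nu$ and $cp^{-2-\alpha}\partial_q$. Extend the result homogeneously, with degree $-2-\alpha$.

The field $Y$ so obtained equals $cp^{-2-\alpha}\partial_q$ near the cone, so it is smooth on $\mathbb R^8\setminus\{0\}$. On $L_{\pm1}$, the interpolation changes $J\langle Y,\nu\rangle$ by $O(p^{-5})$. Therefore, on every leaf, $\langle Y,\nu\rangle$ is comparable to $r^{-2-\alpha}$ and
$$J\langle Y,\nu\rangle\le-\tfrac12r^{-4-\alpha}.$$

Fix a small $\varepsilon>0$ and put $\vartheta=\varepsilon(\rho/r)^{3+\alpha}$. Let $S^\pm$ be the image of $S\cap\{r>\rho/4\}$ under the horizontal maps
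$$x\mapsto x\pm\varepsilon\rho^{3+\alpha}Y(x).$$
These maps are $O(\vartheta)$-close to the identity at scale $r$. So $S^\pm$ are admissible graphs, of functions $F^\pm$, and $|H(S^\pm)|\le C(\vartheta/r+r^{-3})$. Since $S$ is $O(r^{-1})$-close to a cylinder over a leaf,
$$\pm\mathcal H(S^\pm)\le-\frac\vartheta{2r}+C\frac{\vartheta^2}r+C\frac\vartheta{r^3}+Cr^{-4-1/9}\le-\frac\vartheta{4r}$$
for $\varepsilon$ small and $\rho$ large. The last inequality uses $\alpha<1/9$.

Let $\Psi_\rho^\pm$ be given by Lemma 14 for $S^\pm$, with $\iota=\pm1$. The error in the mean curvature is $o(\vartheta/r)$, so (11) holds.

The function $-\langle\nabla F_0,Y\rangle$ is comparable to $r^{-\alpha}$, and $\nabla F_0$ is continuous and homogeneous. Hence $\pm(F^\pm-F_0)$ is comparable to $\vartheta r^3$, up to an error $Cr$. This gives (12).

Finally, $S^\pm$ lie above and below $S$, at normal distance comparable to $\vartheta r$. The corresponding functions $\xi$ of Lemma 14 differ from that of $S$ by at most $C(\vartheta r^{-2}+r^{-5})=o(\vartheta r)$. This gives the ordering. ∎

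## 6. Proof of the existence theorem

For $\lambda\in(0,1)$, consider the regularized problem
$$\mathscr M[\psi]=f+\lambda(\psi-\Psi)\ \text{ in }\mathbb R^8\times\overline I,\qquad\Theta[\psi]=G\ \text{ for }z=b_1,b_2. \tag{13}$$
By Lemma 18 in the Appendix, it has a smooth solution $\psi$ with $\psi_z\ge0$. We need bounds independent of $\lambda$. Below, all maxima are also taken over $z\in\overline I$.

**Lemma 17.** *For each $\delta>0$ and all $R\ge R_\delta$, with $R_\delta$ independent of $\lambda$,*
$$\max_{r\le R}(\psi-F_0)\le m+4\delta R^3,\qquad\text{where }m=\max_{r=R}(\psi-F_0)_+.$$
*The same holds with $F_0-\psi$ in place of $\psi-F_0$.*

*Proof.* Choose $a_0$ with $F_0(a_0)<0$ and $|a_0|<1/2$, so small that $|F_0(\cdot-a_0)-F_0|\le\delta$ on $B_1$. Put $a=Ra_0$. For $y\in\{0,a\}$ set
$$m_y=\max_{r\le R}\big(\psi-F_0(\cdot-y)\big).$$
Suppose that $m_0>m+4\delta R^3$. Then $m_y>m+3\delta R^3$ for both values of $y$. We claim that
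$$m_y\le\max_{|x-y|\le\sqrt R}\psi+CR^2. \tag{14}$$

This is clear if $m_y$ is attained where $|x-y|\le\sqrt R$. Otherwise, consider $\Phi=\Psi^+_{\sqrt R}(\cdot-y,\cdot)$ on $\{r\le R,\ |x-y|\ge\sqrt R\}$. By (12), $|\Phi-F_0(\cdot-y)|\le CR^2$ there, so the maximum of $\psi-\Phi$ is at least $m_y-CR^2$.

For large $R$, at a maximum point we thus have $\psi-F_0>m+\delta R^3$. So $r<R$ and $\psi>\Psi$ at that point. It is not an interior point, because $\mathscr M[\psi]>f>\mathscr M[\Phi]$ there.

Suppose that it had $z=b_2$ and $|x-y|>\sqrt R$. Then $\nabla_x\psi=\nabla_x\Phi$ and $\psi_z\ge\Phi_z$, so $\Theta[\psi]\ge\Theta[\Phi]>G$, which is false. The face $z=b_1$ is excluded in the same way. Hence $|x-y|=\sqrt R$ at the maximum point, and (14) follows.

By (14) and the definitions of $m_a$ and $m_0$,
$$m_0\le m_a+F_0(-a)+o(R^3),\qquad m_a\le m_0+F_0(a)+o(R^3).$$
Since $F_0$ is even, adding gives $0\le2R^3F_0(a_0)+o(R^3)$. This is false for large $R$.

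For the other inequality, use $\Psi^-_{\sqrt R}$ and a point with $F_0(a_0)>0$. ∎

*Proof of Theorem 2.* Fix $K>1$ with $a_2K^{-\alpha}\le a_1/4$, and then $\delta$ with $4\delta K^3=a_1/4$. Let $\rho$ be large, independently of $\lambda$, and put
$$M=\max_{r=\rho}(\psi-\Psi_\rho^+)_+.$$
By Lemma 18, $\psi\le\Psi_\rho^++M$ for $r\ge\rho$. Use (12) on $\{r=K\rho\}$ and apply Lemma 17 with $R=K\rho$. We get
$$\psi-F_0\le M+\tfrac12a_1\rho^3+CK^2\rho^2\qquad\text{for }r\le K\rho.$$
On $\{r=\rho\}$, the lower bound in (12) then gives
$$\psi-\Psi_\rho^+\le M-\tfrac12a_1\rho^3+C(K^2+1)\rho^2<M.$$
Thus $M=0$. The lower barrier is treated in the same way. With $\rho$ now fixed, we conclude that
$$|\psi-F_0|\le C(1+r^2)\qquad\text{in }\mathbb R^8\times\overline I,$$
uniformly in $\lambda$.

By the local estimates recalled in the Appendix, a subsequence converges smoothly on compact sets as $\lambda\to0$. The limit $\psi$ satisfies the equation and the boundary conditions in (7), and $\psi_z\ge0$.

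Since $f'\le0$, the function $\psi_z$ is a supersolution of the linearized equation. It is positive for $z=b_1,b_2$ because $G>0$. By the strong maximum principle, $\psi_z>0$ everywhere.

Put $\phi_j=\psi(\cdot,b_j)$ and define $u$ by $u(x,\psi(x,z))=z$. Then $u$ solves (1) in the slab between $\phi_1$ and $\phi_2$, with the prescribed data, and $\partial_9u>0$. Finally, $|\phi_j-F_0|\le C(1+r^2)$ and $F_0$ has cubic growth, so $\phi_j$ is not affine. ∎

## Appendix

We use two classical facts about the capillary problem
$$\mathscr M[\psi]=h(X,\psi)\ \text{ in }\mathcal D,\qquad\langle\mathbf T\psi,\mathbf n\rangle=g\ \text{ on }\partial\mathcal D,$$
for smooth data with $|g|<1$ and $h_\psi\ge0$. Here $\mathbf n$ is the outer normal. See [Ur, Ge, Li].

- If $\mathcal D$ is bounded and $\inf h_\psi>0$, there is a solution that is smooth up to the boundary.
- On $\overline{\mathcal D}\cap B_1$, the gradient of a solution is bounded in terms of $\sup|\psi|$, the data and $1-\sup|g|$, all taken in $B_2$. Elliptic regularity then bounds the higher derivatives.

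The comparison argument below follows Finn and Hwang [FH].

**Lemma 18.** *Problem (13) has a smooth solution, and $\psi_z\ge0$. If $M\ge0$ and $\psi\le\Psi_\rho^++M$ for $r=\rho$, then the same holds for $r\ge\rho$. The analogous statement holds for $\psi\ge\Psi_\rho^--M$.*

*Proof.* **Existence.** Exhaust $\mathbb R^8\times I$ by smooth bounded subdomains containing $B_j\times I$. Extend the contact angle to their boundaries with $|g|<1$, and solve the corresponding problems.

Cover $\mathbb R^8\times\overline I$ by balls $B_\tau(P)$ of small fixed radius, with centres in $\mathbb R^8\times I$ at distance greater than $\tau\max G$ from both faces. The lower hemisphere $v$ over such a ball has $\mathscr M[v]=9/\tau$, infinite slope on $\partial B_\tau(P)$, and $\langle\mathbf Tv,\mathbf n\rangle>\max G$ on the faces. So $\psi-v$ has an interior maximum, where $f+\lambda(\psi-\Psi)\le9/\tau$.

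Upper hemispheres give a lower bound in the same way. These local bounds are independent of $j$, so a subsequence converges to a solution of (13).

In the rest of the proof, $\chi(x)$ is a cut-off between $B_R$ and $B_{2R}$.

**Comparison.** Let $w=(\psi-\Psi_\rho^+-M)_+$ on $\{r\ge\rho\}$. Since $\Psi<\Psi_\rho^+$, we have $\operatorname{div}(\mathbf T\psi-\mathbf T\Psi_\rho^+)\ge\lambda w$ where $w>0$. Multiply by $w^8\chi^9$ and integrate by parts. By (11) the boundary terms are non-positive, so
$$\lambda\int(w\chi)^9\le18\int(w\chi)^8|\nabla\chi|.$$
Hölder's inequality gives $\int(w\chi)^9\le C_\lambda\int|\nabla\chi|^9\le C_\lambda/R$. Hence $w=0$. The lower bound is proved in the same way.

**Monotonicity.** Differentiating (13) in $z$, and using $f'\le0\le\Psi_z$, we get
$$\operatorname{div}(\mathsf a\,D\psi_z)\le\lambda\psi_z,\qquad0<\mathsf a\le(1+|D\psi|^2)^{-1/2}\,{\rm Id}.$$
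The function $w=(\psi_z)_-$ vanishes near the faces, and $w\,\mathsf a\le{\rm Id}$. Testing with $w^4\chi^{10}$ and using Young's inequality,
$$\lambda\int(w\chi^2)^5\le C\int w^5\chi^8\,\mathsf a(D\chi,D\chi)\le C\int(w\chi^2)^4|\nabla\chi|^2.$$
So $\int(w\chi^2)^5\le C_\lambda\int|\nabla\chi|^{10}\le C_\lambda/R^2$, and $w=0$. ∎

## References

- [AAC] G. Alberti, L. Ambrosio, X. Cabré, *On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property*, Acta Appl. Math. 65 (2001).
- [BCN] H. Berestycki, L. Caffarelli, L. Nirenberg, *Monotonicity for elliptic equations in unbounded Lipschitz domains*, Comm. Pure Appl. Math. 50 (1997).
- [BDG] E. Bombieri, E. De Giorgi, E. Giusti, *Minimal cones and the Bernstein problem*, Invent. Math. 7 (1969).
- [CF] P. Concus, R. Finn, *On capillary free surfaces in a gravitational field*, Acta Math. 132 (1974).
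- [CFMMR] G. Colombo, A. Farina, M. Magliaro, L. Mari, M. Rigoli, *On the classification of capillary graphs in Euclidean and non-Euclidean spaces*, arXiv:2512.17813.
- [CGS] L. Caffarelli, N. Garofalo, F. Segàla, *A gradient bound for entire solutions of quasi-linear equations and its consequences*, Comm. Pure Appl. Math. 47 (1994).
- [CMR] G. Colombo, L. Mari, M. Rigoli, *A splitting theorem for capillary graphs under Ricci lower bounds*, J. Funct. Anal. 281 (2021).
- [DGS] G. De Philippis, C. Gasparetto, F. Schulze, *A short proof of Allard's and Brakke's regularity theorems*, arXiv:2306.02490.
- [DKW] M. del Pino, M. Kowalczyk, J. Wei, *On De Giorgi's conjecture in dimension $N\ge9$*, Ann. of Math. 174 (2011).
- [DPW] M. del Pino, F. Pacard, J. Wei, *Serrin's overdetermined problem and constant mean curvature surfaces*, Duke Math. J. 164 (2015).
- [ELZ] N. Edelen, C. Li, J. J. Zhu, *A Bernstein-type theorem for capillary graphs in a half-space*, arXiv:2606.01715.
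- [FH] R. Finn, J.-F. Hwang, *On the comparison principle for capillary surfaces*, J. Fac. Sci. Univ. Tokyo 36 (1989).
- [FSV] A. Farina, B. Sciunzi, E. Valdinoci, *Bernstein and De Giorgi type problems: new results via a geometric approach*, Ann. Sc. Norm. Super. Pisa 7 (2008).
- [Ge] C. Gerhardt, *Global regularity of the solutions to the capillarity problem*, Ann. Sc. Norm. Super. Pisa 3 (1976).
- [Gi] E. Giusti, *Minimal Surfaces and Functions of Bounded Variation*, Birkhäuser, 1984.
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- [HS] R. Hardt, L. Simon, *Area minimizing hypersurfaces with isolated singularities*, J. Reine Angew. Math. 362 (1985).
- [Ka] N. Kamburov, *A free boundary problem inspired by a conjecture of De Giorgi*, arXiv:1110.2672.
- [Ko] N. Korevaar, *An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation*, Proc. Sympos. Pure Math. 45 (1986).
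- [Li] G. Lieberman, *The conormal derivative problem for elliptic equations of variational type*, J. Differential Equations 49 (1983).
- [LS] Y. Lian, P. Sicbaldi, preprint on the overdetermined capillary problem in the plane (2025), as cited in [CFMMR].
- [Mo] L. Modica, *A gradient bound and a Liouville theorem for nonlinear Poisson equations*, Comm. Pure Appl. Math. 38 (1985).
- [OA] OpenAI, *A positive resolution of De Giorgi's conjecture in dimension eight*, preprint (2026), github.com/openai/math.
- [Sa] O. Savin, *Regularity of flat level sets in phase transitions*, Ann. of Math. 169 (2009).
- [Se] J. Serrin, *A symmetry problem in potential theory*, Arch. Rational Mech. Anal. 43 (1971).
- [Si] L. Simon, *Entire solutions of the minimal surface equation*, J. Differential Geom. 30 (1989).
- [Sz] G. Székelyhidi, *Uniqueness of certain cylindrical tangent cones*, arXiv:2012.02065.
- [Ur] N. Ural'tseva, *The solvability of the capillarity problem*, Vestnik Leningrad. Univ. 19 (1973).
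- [Va] E. Valdinoci, *Flatness of Bernoulli jets*, Math. Z. 254 (2006).
- [W] K. Wang, *A new proof of Savin's theorem on Allen–Cahn equations*, arXiv:1401.6480.
- [WW] K. Wang, J. Wei, *On Serrin's overdetermined problem and a conjecture of Berestycki, Caffarelli and Nirenberg*, arXiv:1502.04680.
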